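\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}[Proposition]{Lemma}
\newtheorem{Corollary}[Proposition]{Corollary}
\newtheorem{Remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\title[Gamow Vectors]{Gamow Vectors for a Point Interaction with Arbitrary Periodic Forcing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
We study the one dimensional Hamiltonian $H=-\partial_x^2-2\eta(t)\delta(x)$, where $\eta$ is any real periodic function that is square integrable over a period. For compactly supported $L^2$ initial data and all $t>0$, the wave function is shown to be the sum of finitely many Gamow terms and a Borel summed series in $t^{-1/2}$. The hypothesis on $\eta$ is optimal among Lebesgue spaces.

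Every such system has at most one Floquet bound state or threshold resonance. In contrast, the number of decaying Gamow terms takes each of the values $0,1,2,\dots$ for trigonometric polynomials $\eta$ arbitrarily close to a constant.
\end{abstract}
\maketitle

\section{Introduction}

A Gamow vector is an outgoing solution of the Schr\"odinger equation that decays exponentially in time. For compactly supported time-independent potentials, Costin and Huang \cite{CH} identified these solutions with the exponentials that remain after the power series part of the wave function has been Borel summed. Huang \cite{H} obtained such an expansion for the potentials $\pm2(1+2r\cos\omega t)\delta(x)$, with compactly supported data that are $C^2$ on their support, and remarked that it extends to trigonometric polynomials. He found one array of resonances for small $r$, and never more than one in his numerical calculations.

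Several other results are close to ours. Costin, Costin, Lebowitz and Rokhlenko \cite{CCLR} proved complete ionization of the delta well for generic bounded forcing, and gave examples with a Floquet bound state. Costin, Costin and Lebowitz \cite{CCL04} gave Borel summable expansions for bounded compactly supported potentials whose Fourier coefficients in time are $O(n^{-2})$; see also \cite{GJY} for asymptotic expansions. The expansions in \cite{CCL04} allow an unspecified finite number of bound states. In \cite{CCL18} the same authors obtained a transseries, valid for all times, for the delta well with monochromatic forcing, started in its bound state. A dipole field is treated in \cite{CLS}, where Borel summability is left open.

In this paper we prove Huang's expansion for every real periodic forcing in $L^2$, with no assumption of smallness, smoothness or genericity, and we show that below $L^2$ the evolution itself can break down. We then determine how many terms can occur. There is at most one that does not decay. The number of exponentially decaying terms is arbitrary, even for arbitrarily weak perturbations of the static well.

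The reduction to a Fredholm problem follows \cite{CCLR,H}, and the use of the Zak transform follows \cite{CLS}. The shift argument of Lemma \ref{one} is similar to the one giving the gaps between eigenvalues of the Benjamin--Ono Lax operator \cite{GK}. The profile in Section \ref{sub:opt} comes from the expanding potentials of Berry and Klein \cite{BK}. The exchange of poles between sheets at a threshold, which we exploit in Section \ref{sub:number}, is familiar in multiphoton physics \cite{PS}.

\section{Setting and Main Results}

We consider
\begin{equation}\label{eq}
i\partial_t\psi=-\partial_x^2\psi-2\eta(t)\delta(x)\psi,\qquad \psi(\cdot,0)=\psi_0,
\end{equation}
where $\eta$ is real, has period $T=2\pi/\omega$, and belongs to $L^2(0,T)$. The cases treated in \cite{H} are $\eta=\pm(1+2r\cos\omega t)$. Equation \eqref{eq} has a unitary propagator $U(t,s)$ (Lemma \ref{wp}). Let $\Pi$ be the orthogonal projection onto the closed span of the eigenvectors of $U(T,0)$, that is, onto the Floquet bound states. Let $\chi$ be the indicator function of $(-L,L)$, where $L>0$ is arbitrary.

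We identify a periodic function $y=\sum_n y_ne^{in\omega t}$ with its sequence of coefficients. We write $(f,g)=T^{-1}\int_0^T\bar fg\,dt$, and denote the constant function $1$ by $e_0$. Let $\cH=H^{1/4}$ and $\cH'=H^{-1/4}$ be the Sobolev spaces of $T$-periodic functions.

Fix $\theta\in(-\pi/2,\pi/2)$. Let $\kappa(z)=\sqrt z$ with $\arg z\in(\theta-3\pi/2,\theta+\pi/2)$, so that the cut is the ray $\Gamma_\theta=ie^{i\theta}[0,\infty)$. Put $\kappa_n=\kappa(z+n\omega)$ and define $A(z):\cH\to\cH'$ by
\begin{equation}\label{A}
(A(z)y)_n=\kappa_ny_n-(\eta y)_n .
\end{equation}
This makes sense off the cuts $\Gamma_\theta+\omega\Z$, and also at their endpoints. The Laplace variable of \cite{H} is $p=iz$, and $\theta=0$ is the usual choice of branch there.

A \emph{resonance} is a point $z$ off the cuts at which $A(z)$ is not invertible. The operators $A(z+\omega)$ and $A(z)$ are conjugate under multiplication by $e^{i\omega t}$, so resonances come in arrays $z+\omega\Z$. If $A(z)y=0$, the \emph{Gamow vector}
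\begin{equation}\label{gamow}
e^{izt}\sum_{n\in\Z}y_ne^{in\omega t-\kappa_n|x|}
\end{equation}
solves \eqref{eq} in the sense of distributions, by termwise differentiation. We denote by $K$ the number of arrays with $\im z>0$, and by $z_1,\dots,z_K$ representatives of them. We call $\theta$ \emph{admissible} if both boundary values of $A$ are invertible at every point of $\Gamma_\theta\setminus\{0\}$.

\begin{Theorem}\label{main}
Let $\eta$ be real, periodic and square integrable over a period. All $\theta$ outside a discrete subset of $(-\pi/2,\pi/2)$ are admissible. For admissible $\theta$, the number $K$ is finite, and for all $t>0$
\begin{equation}\label{exp}
\chi U(t,0)\chi=\chi U(t,0)\Pi\chi+\sum_{j=1}^K e^{iz_jt}\sum_{d=0}^{d_j-1}t^dP_{j,d}(t)+\int_0^{e^{i\theta}\infty}e^{-qt}F(q,t)\,dq
\end{equation}
as operators on $L^2(-L,L)$. The terms have the following properties.

(i) The integer $d_j$ is the order of the pole of $A^{-1}$ at $z_j$. The operators $P_{j,d}(t)$ have finite rank and period $T$. The top term $e^{iz_jt}P_{j,d_j-1}(t)$ maps initial data to Gamow vectors, and is nonzero when $L$ is large.

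(ii) The operator $F(q,t)$ has rank at most two and period $T$ in $t$. The function $\sqrt q\,F(q,t)$ is analytic in $q$ in a disk about $0$ and in a sector about the ray of integration, where its norm is at most $Ce^{C|q|^{1/2}}$.

Thus, if $F(q,t)=\sum_{j\geqslant0}F_j(t)q^{j-1/2}$ near $q=0$, the integral in \eqref{exp} is the Borel sum of the series $\sum_{j\geqslant0}\Gamma(j+\frac12)F_j(t)t^{-j-1/2}$, whose coefficients are periodic.
\end{Theorem}

\begin{Theorem}\label{tri}
For every such $\eta$ we have $\sum_{0\leqslant z<\omega}\dim\ker A(z)\leqslant1$. Exactly one of the following holds.

(a) $A(z)$ is invertible for all real $z$. Then $\Pi=0$.

(b) $A(z)y=0$ for some $y\neq0$ and $z\in[0,\omega)$, where $z\neq0$ or $y_0=0$. Then $\Pi$ has rank one.

(c) $A(0)y=0$ for some $y$ with $y_0=1$ (a threshold resonance). Then $\Pi=0$. If $\Phi$ is the corresponding solution \eqref{gamow}, then $\chi U(t,0)\chi$ differs by $O(t^{-3/2})$ in norm from the operator with kernel $(4\pi it)^{-1/2}\Phi(x,t)\overline{\Phi(x',0)}$.

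In cases (a) and (b), $\|\chi U(t,0)(1-\Pi)\chi\|$ is of exact order $t^{-3/2}$ as $t\to\infty$.
\end{Theorem}

\begin{Corollary}\label{cor}
If $\eta$ is not constant and agrees with a trigonometric polynomial on a set of positive measure, then (a) holds. This includes nonconstant trigonometric polynomials and step functions.
\end{Corollary}

\begin{Remark}
Theorem 1 of \cite{H} displays a leading term proportional to $t^{-1/2}\int\psi_0$. By Corollary \ref{cor} that term is absent, and the series starts at $t^{-3/2}$.
\end{Remark}

The space $L^2$ in Theorem \ref{main} cannot be replaced by any $L^\gamma$ with $\gamma<2$.

\begin{Theorem}\label{opt}
Let $T=1/2$ and $\eta(t)=(T-t)^{-1/2}\log\frac1{T-t}$ for $0\leqslant t<T$, so that $\eta\in L^\gamma(0,T)$ for all $\gamma<2$. There are $\psi_0\in C_c^\infty(\R)$ and $c>0$ such that
\[
\liminf_{t\uparrow T}\int_{|x|<\epsilon}|\psi(x,t)|^2dx\geqslant c\qquad\text{for every }\epsilon>0 .
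\]
In particular, $\psi(\cdot,t)$ has no limit in $L^2$ as $t\uparrow T$.
\end{Theorem}

Our last theorem concerns the number of Gamow terms for the usual branch.

\begin{Theorem}\label{number}
Let $\theta=0$.

(i) There is an absolute constant $C$ such that $K\leqslant C(1+\|\eta\|_\infty^2/\omega)^2$.

(ii) For every integer $M\geqslant0$ and every $\epsilon>0$ there is a real periodic trigonometric polynomial $\eta$ with $\|\eta-1\|_\infty<\epsilon$ for which $\theta=0$ is admissible, $K=M$, and all $d_j=1$.
\end{Theorem}

The period in (ii) depends on $M$ and $\epsilon$. By (i), it has to be long when $M$ is large.

\section{Proof of Main Results}

\subsection{Integral reformulation of the equation}

Let $G(x,t)=(4\pi it)^{-1/2}e^{ix^2/4t}$. We interpret \eqref{eq} as
\begin{equation}\label{duh}
\psi(\cdot,t)=e^{it\partial_x^2}\psi_0+2i\int_0^tG(\cdot,t-s)\eta(s)\phi(s)\,ds,\qquad\phi(t)=\psi(0,t).
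\end{equation}
The next lemma is a standard Strichartz argument. For the $H^1$ theory with more regular $\eta$, see \cite{HMN}.

\begin{Lemma}\label{wp}
For real $\eta\in L^2_{\rm loc}$ and $\psi_0\in L^2$, equation \eqref{duh} has a unique solution with $\phi\in L^4_{\rm loc}$. It defines a strongly continuous unitary propagator. If $\eta$ is periodic, then $\sup_j\|\phi\|_{L^4(jT,(j+1)T)}\leqslant C\|\psi_0\|_2$.
\end{Lemma}

\begin{proof}
Convolution with $|t|^{-1/2}$ maps $L^{4/3}$ to $L^4$, by the Hardy--Littlewood--Sobolev inequality. Hence
\[
\Big\|\int G(\cdot,-s)f(s)\,ds\Big\|_2^2=\iint G(0,s'-s)f(s)\overline{f(s')}\,ds\,ds'\leqslant C\|f\|_{4/3}^2 .
\]
By duality, $(e^{it\partial_x^2}\psi_0)(0)$ has $L^4$ norm at most $C\|\psi_0\|_2$. At $x=0$, \eqref{duh} is a Volterra equation for $\phi$. It is contractive in $L^4(I)$ on each interval $I$ where $\|\eta\|_{L^2(I)}$ is below an absolute constant. This gives existence, uniqueness and continuity in $L^2$.

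Expanding the square of the norm in \eqref{duh} gives
\[
\|\psi(\cdot,t)\|_2^2-\|\psi_0\|_2^2=-4\im\int_0^t\eta|\phi|^2ds=0 .
\]
The equation can also be solved backward, so the propagator is unitary. The last bound follows by restarting at the times $jT$.
\end{proof}

\subsection{Recurrence relation and analyticity}

Near $\Gamma_\theta$ only $\kappa_0$ is singular, so we use $k=\kappa_0$ as the variable. We write $A[k]$ for the operator \eqref{A} with $z=k^2$ and $\kappa_0=k$, and use square brackets in the same way for other functions of $z$. The variable $k$ ranges over the connected open set where $k^2$ avoids the cuts other than $\Gamma_\theta$. At the point $z=iq$ of $\Gamma_\theta$, the boundary values from the right and from the left are $A[k]$ and $A[-k]$, with $k=e^{i\pi/4}\sqrt q$. They satisfy
\begin{equation}\label{rank1}
A[k]-A[-k]=2k\,e_0(e_0,\cdot).
\end{equation}

\begin{Lemma}\label{fred}
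(i) $A[k]$ is an analytic family of Fredholm operators of index $0$, and $A(z)$ is invertible for $\im z<0$. Hence $A[k]^{-1}$ is meromorphic, with principal parts of finite rank.

(ii) Let $C_1>0$. If $|\re z|\leqslant C_1\im z$ and $\im z$ is large, then $A(z)$ has a uniformly bounded inverse, whatever signs are chosen for the square roots $\kappa_n$.

(iii) $K$ is finite, and the angles that are not admissible form a discrete set.
\end{Lemma}

\begin{proof}
(i) The Sobolev embeddings $\cH\subset L^4$ and $L^{4/3}\subset\cH'$ give $\|\eta\|_{\cH\to\cH'}\leqslant C\|\eta\|_2$. Multiplication by a bounded function is compact from $\cH$ to $\cH'$, and therefore so is multiplication by $\eta$. Since $\kappa_n-\kappa(n\omega)\to0$, the operator $A[k]$ is a compact perturbation of a fixed diagonal isomorphism. Because $\eta$ is real,
\begin{equation}\label{im}
\im(y,A(z)y)=\sum_n(\im\kappa_n)|y_n|^2 .
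\end{equation}
For $\im z<0$ all $\im\kappa_n$ are negative, so $A(z)$ is injective. The analytic Fredholm theorem \cite[Theorem VI.14]{RS} gives the rest.

(ii) In this region $|\kappa_n|^2\geqslant\im z$ and $|\kappa_n|^2\geqslant c(1+|n|)$. Write $\eta=\eta_1+\eta_2$ with $\|\eta_1\|_2$ small and $\eta_2$ bounded, and let $D=\operatorname{diag}|\kappa_n|^{-1/2}$. Then
\[
\|D\eta D\|_{\ell^2\to\ell^2}\leqslant C\|\eta_1\|_2+\|\eta_2\|_\infty(\im z)^{-1/2}\leqslant\tfrac12 .
\]
Since $D\operatorname{diag}(\kappa_n)D$ is unitary, $\|(DAD)^{-1}\|\leqslant2$. Also $D:\ell^2\to\cH$ and $D:\cH'\to\ell^2$ are uniformly bounded.

(iii) Every array of resonances meets the strip $[-\omega/2,\omega/2]+ie^{i\theta}\R$. By (i) and (ii), the corresponding values of $k$ lie in a compact subset of the domain of $A[k]$, so there are finitely many.

The two boundary values on $\Gamma_\theta$ are obtained by taking $\kappa_0=\pm\sqrt z$ and $\kappa_n=\operatorname{sgn}(n)\sqrt{z+n\omega}$ for $n\neq0$, with principal roots. These two families do not depend on $\theta$. They are analytic in the upper half plane and analytic in $\sqrt z$ at $0$. By (ii), they have finitely many singular points in each sector $|\re z|\leqslant C_1\im z$.
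\end{proof}

To pass between the origin and the rest of the line, we use
\[
(\cE(z)y)(x)=\sum_ny_ne^{-\kappa_n|x|},\qquad(\cE(z)^\top\psi_0)_n=\int_{-L}^Le^{-\kappa_n|x|}\psi_0(x)\,dx .
\]

\begin{Lemma}\label{E}
The operators $\cE[k]:\cH\to L^2(-L,L)$ and $\cE[k]^\top:L^2(-L,L)\to\cH'$ are analytic in $k$. Their norms are at most $Ce^{CL(1+|k|)}$, with $C$ independent of $L$. If $\cE[k]y$ vanishes on the whole line, then $y=0$.
\end{Lemma}

\begin{proof}
Let $j(n)=\lfloor\sqrt{|n|\omega}\rfloor$. Put $b_n=j(n)$ for $n\geqslant0$ and $b_n=-ij(n)$ for $n<0$, and let $\cE_0y=\sum y_ne^{-b_n|x|}$. For each sign of $n$, the sum $Y_j=\sum_{j(n)=j}y_n$ has $O(1+j)$ terms. So $\sum|Y_j|^2\leqslant C\|y\|_\cH^2$, by the Cauchy--Schwarz inequality. Parseval's identity for $\sum Y_je^{ij|x|}$ and Hilbert's inequality for $\sum_{j\geqslant1}Y_je^{-j|x|}$ now give $\|\cE_0\|\leqslant C(1+L)^{1/2}$.

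Put $\delta_n=\kappa_n-b_n$. If $|n|\omega$ exceeds a large multiple of $|z|$, then $\kappa_n=\kappa(n\omega)(1+z/n\omega)^{1/2}$. Otherwise $\kappa_n$ and $b_n$ are both $O(|k|)$. In either case $|\delta_n|\leqslant C(1+|k|)$. The bound for $\cE$ follows from
\[
\cE y=\sum_{m\geqslant0}\frac{(-|x|)^m}{m!}\,\cE_0\big((\delta_n^my_n)_n\big),
\]
and the bound for $\cE^\top$ follows by duality. Analyticity follows from local boundedness and analyticity on finitely supported sequences.

If $\cE y=0$ on $(0,\infty)$, the bound allows us to take the Laplace transform in $x$ term by term. Thus $\sum y_n/(\sigma+\kappa_n)=0$ for large $\sigma$. This series is meromorphic in $\sigma\in\C$, since $\sum|y_n|(1+|n|)^{-1/2}<\infty$. The $\kappa_n$ are distinct, so the residues $y_n$ all vanish.
\end{proof}

Let $(\tau_ty)_n=e^{in\omega t}y_n$, and define
\[
R(z,t)=\tfrac12\,\cE(z)\,\tau_t\,A(z)^{-1}\cE(z)^\top .
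\]
Let $U_D(t)$ be the free unitary group with a Dirichlet condition at $0$. Its kernel is $G(x-x',t)-G(|x|+|x'|,t)$.

\begin{Lemma}\label{zak}
The function $e^{izt}R(z,t)$ has period $\omega$ in $z$. For $\im z_0<0$ and $t>0$,
\begin{equation}\label{inv}
\chi U(t,0)\chi=\chi U_D(t)\chi+\frac1{2\pi i}\int_{z_0}^{z_0+\omega}e^{izt}R(z,t)\,dz .
\end{equation}
At each pole, $R$ has the same order as $A^{-1}$ once $L$ is large. Real poles off $\omega\Z$ are simple, and $A[k]^{-1}$ has a pole of order at most two at $k=0$.
\end{Lemma}

\begin{proof}
Let $\psi_0$ be supported in $[-L,L]$, and put $u(t)=U(t,0)\psi_0-U_D(t)\psi_0$. Extend $u$ and $\phi$ by zero to $t<0$. For $\im z<0$ define
\[
\hat f(z)=\int_0^\infty e^{-izt}f(t)\,dt,\qquad Zf(z,t)=T\sum_{j\in\Z}e^{-iz(t+jT)}f(t+jT).
\]
Then $Zf$ is periodic in $t$, with Fourier coefficients $\hat f(z+n\omega)$. Since $\hat G(x,z)=-ie^{-\kappa|x|}/2\kappa$, equation \eqref{duh} gives
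\[
\kappa\hat\phi-\widehat{\eta\phi}=-\frac i2\int e^{-\kappa|x|}\psi_0\,dx,\qquad\hat u(x,z)=e^{-\kappa|x|}\hat\phi(z).
\]
By Lemma \ref{wp}, $y=Z\phi(z,\cdot)$ belongs to $L^4$, and $Z(\eta\phi)=\eta y\in L^{4/3}\subset\cH'$. The first identity, taken at the points $z+n\omega$, therefore shows that $y\in\cH$ and $A(z)y=-\frac i2\cE(z)^\top\psi_0$. The second gives
\begin{equation}\label{Zu}
\chi Zu(z,t)=\cE(z)\tau_ty=-iR(z,t)\psi_0 ,
\end{equation}
because both sides are continuous in $t$ and have the same Fourier coefficients. Now $e^{izt}Zu(z,t)$ has period $\omega$ in $z$, and its integral over a period is $2\pi u(t)$. This proves \eqref{inv}. The periodicity extends to the cut plane by analytic continuation.

The leading Laurent coefficient of $A^{-1}$ at a pole has finite rank. By Lemma \ref{E}, $\cE$ is injective on a given finite dimensional space when $L$ is large. So the corresponding coefficient of $R$ is nonzero. Finally, $\|u(t)\|_2\leqslant2\|\psi_0\|_2$ and \eqref{Zu} give $\|R(z,t)\|\leqslant C/|\im z|$ as $\im z\uparrow0$. This bounds the orders of the real poles.
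\end{proof}

\subsection{The homogeneous equation on the real axis}

Let $\cH_+=\{y\in\cH:y_n=0\text{ for }n<0\}$.

\begin{Lemma}\label{one}
For $0\leqslant z<\omega$ we have $\ker A(z)=\ker A(z)^*\subset\cH_+$. Moreover,
\[
\sum_{0\leqslant z<\omega}\dim\ker A(z)\leqslant1 .
\]
\end{Lemma}

\begin{proof}
For these $z$, $\kappa_n$ is real when $n\geqslant0$ and $\im\kappa_n<0$ when $n<0$. By \eqref{im}, both kernels lie in $\cH_+$, and on $\cH_+$ the operators $A(z)$ and $A(z)^*$ agree.

For $z\geqslant0$ consider the quadratic form
\[
Q_z(y)=\sum_{n\geqslant0}\sqrt{z+n\omega}\,|y_n|^2-\frac1T\int_0^T\eta|y|^2dt,\qquad y\in\cH_+ .
\]
Since $\eta:\cH\to\cH'$ is compact, $Q_z$ is closed and bounded below in $\ell^2$, and its spectrum is discrete. Let $N_-(z)$ and $N_0(z)$ be the numbers of its negative and nonpositive eigenvalues. Then $\dim\ker A(z)\leqslant N_0(z)-N_-(z)$.

If $z<z'$, then $Q_z(y)<Q_{z'}(y)$ for $y\neq0$, so $N_-(z)\geqslant N_0(z')$. Also $Q_\omega(y)=Q_0(e^{i\omega t}y)$, and $e^{i\omega t}\cH_+$ has codimension one in $\cH_+$. Hence $N_0(\omega)\geqslant N_0(0)-1$. For any points $0\leqslant x_1<\dots<x_m<\omega$, telescoping gives
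\[
\sum_{i=1}^m\big(N_0(x_i)-N_-(x_i)\big)\leqslant N_0(0)-N_0(\omega)\leqslant1 .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Choose $x_0\in(-\omega,0)$ so that the line $x_0+ie^{i\theta}\R$ contains no resonance, and take $z_0$ on this line. We push the segment in \eqref{inv} to infinity in the direction $ie^{i\theta}$. The integrals along the two sides of the strip cancel by periodicity. Far up the strip,
\[
\|e^{izt}R(z,t)\|\leqslant Ce^{-t\im z+C|z|^{1/2}}
\]
by Lemmas \ref{fred} and \ref{E}. So for $t>0$ the top of the contour contributes nothing in the limit. We are left with finitely many residues and one Hankel contour around $\Gamma_\theta$.

The residues at $z_1,\dots,z_K$ give the double sum in \eqref{exp}. The leading Laurent coefficient of $A^{-1}$ at $z_j$ has its range in $\ker A(z_j)$. Together with Lemma \ref{zak}, this proves (i).

On the Hankel contour, we shrink the circle around $0$. Since the pole in $k$ has order at most two, the circle contributes the coefficient of $k^{-2}$ in $R[k]$. The two sides of the cut contribute
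\[
\frac1{2\pi}\int_0^{e^{i\theta}\infty}e^{-qt}\big(R[k]-R[-k]\big)\,dq,\qquad k=e^{i\pi/4}\sqrt q .
\]
The term $U_D$ has the same form, because termwise integration gives
\[
G(x,t)=\int_0^{e^{i\theta}\infty}e^{-qt}\,\frac{\cosh kx}{2\pi k}\,dq .
\]
Let $F$ be the sum of the resulting integrands, without the factor $e^{-qt}$. It is odd in $k$ and has at most a simple pole at $k=0$. Hence $\sqrt q\,F$ is analytic in $q$ near $0$. Its analyticity and growth in a sector follow from Lemmas \ref{fred} and \ref{E}.

To find $F$ explicitly, we use \eqref{rank1}, the resolvent identity, and the formula $\cE[k]-\cE[-k]=-2\sinh(k|x|)(e_0,\cdot)$. They show that the kernel of $F$ is
\begin{equation}\label{F}
-\frac1{2\pi k}\Big[\sinh kx\,\sinh kx'+\big(\sinh k|x|+kw_k(x,t)\big)\big(\sinh k|x'|+k\tilde w_k(x')\big)\Big],
\end{equation}
where
\[
w_k=\cE[-k]\tau_tA[-k]^{-1}e_0,\qquad\int\tilde w_k\psi_0\,dx'=\big(e_0,A[k]^{-1}\cE[k]^\top\psi_0\big).
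\]
This proves (ii).

It remains to identify the contribution $B(t)$ of the real poles, including the coefficient of $k^{-2}$. By Lemmas \ref{zak} and \ref{one}, either $B=0$, or $B(t)$ has rank at most one and $B(t+T)=e^{iz_bT}B(t)$ for a single real $z_b$. All the other terms tend to zero as $t\to\infty$.

Let $\Pi_\alpha$ be the projection onto $\ker(U(T,0)-e^{i\alpha})$. By the mean ergodic theorem,
\[
\frac1N\sum_{j=1}^Ne^{-ij\alpha}U(t+jT,0)\longrightarrow U(t,0)\Pi_\alpha\quad\text{strongly}.
\]
Thus $\chi U(t,0)\Pi_\alpha\chi$ equals $B(t)$ if $e^{i\alpha}=e^{iz_bT}$, and vanishes otherwise. Since $L$ is arbitrary, $B(t)=\chi U(t,0)\Pi\chi$ and $\Pi$ has rank at most one. \qed

\subsection{Proof of Theorem \ref{tri} and Corollary \ref{cor}}

By Lemma \ref{one}, exactly one of the three cases occurs.

Suppose first that $A[0]$ is invertible. This covers (a), where $B=0$. It also covers (b) with $z\neq0$, where $B\neq0$ for large $L$ by Lemma \ref{zak}. In both situations $w_k$ and $\tilde w_k$ are bounded near $k=0$.

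Next let $A[0]y=0$ with $y\neq0$ and $y_0=0$. Then $A[k]y=O(k^2)$, so the pole at $k=0$ has order exactly two, and $B\neq0$ for large $L$. We claim that $A[k]^{-1}e_0$ is still bounded. Otherwise $A[k]^{-1}e_0=ck^{-d}(y+O(k))$ with $c\neq0$ and $d\geqslant1$. Since $A[0]^*y=0$, we would get
\[
0=(y,e_0)=\big(y,(A[k]-A[0])A[k]^{-1}e_0\big)=ck^{2-d}\Big(\sum_{n\geqslant1}\frac{|y_n|^2}{2\sqrt{n\omega}}+O(k)\Big),
\]
which is impossible. The same argument applies to the adjoint. So $w_k$ and $\tilde w_k$ are again bounded.

In cases (a) and (b), therefore, \eqref{F} and Watson's lemma show that $\chi U(t,0)(1-\Pi)\chi$ equals, up to $O(t^{-5/2})$, the operator with kernel
\[
-\frac{e^{i\pi/4}}{4\sqrt\pi}\,t^{-3/2}\Big[xx'+\big(|x|+w_0(x,t)\big)\big(|x'|+\tilde w_0(x')\big)\Big].
\]
The second product is even in $x$ and in $x'$, so it cannot cancel the first.

In case (c), the derivative of $A[k]$ at $0$ is $e_0(e_0,\cdot)$, and $y_0=1$. Hence $A[k]^{-1}=k^{-1}y(y,\cdot)+O(1)$, and $B=0$. The $\kappa_n$ are real on the support of $y$, so $kw_k\to-\Phi(x,t)$ and $k\tilde w_k\to\overline{\Phi(x',0)}$. Thus \eqref{F} equals $(2\pi k)^{-1}\Phi(x,t)\overline{\Phi(x',0)}+O(k)$. This proves Theorem \ref{tri}.

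For the corollary, let $\eta$ agree with a trigonometric polynomial $P$ on a set of positive measure. Suppose $A(z)y=0$ with $0\leqslant z<\omega$ and $y\neq0$. Then $y\in\cH_+$, and the integrable function
\[
(\eta-P)y=\sum_{n\geqslant0}\kappa_ny_ne^{in\omega t}-Py
\]
has Fourier spectrum bounded below. By the F.~and M.~Riesz theorem, a nonzero integrable function with this property is nonzero almost everywhere. Applying this to $(\eta-P)y$ and to $y$ gives $\eta=P$.

We finish as in \cite{CCLR}. If $P$ has degree $d\geqslant1$ and $y_m$ is the first nonzero coefficient of $y$, then $(A(z)y)_{m-d}=-P_{-d}y_m\neq0$. So $\eta$ must be constant. \qed

\subsection{Proof of Theorem \ref{opt}}\label{sub:opt}

On $[0,T)$ the function $\eta$ is smooth, so $U(t,s)$ is defined and unitary there. Put $\ell=1/\eta$ and
\[
\Psi(x,t)=\ell^{-1/2}\exp\Big(-\frac{|x|}\ell+\frac{i\dot\ell}{4\ell}x^2+i\int_0^t\ell^{-2}ds\Big).
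\]
Then $\|\Psi(\cdot,t)\|_2=1$, and direct calculation gives
\[
i\Psi_t+\Psi_{xx}+2\eta\delta(x)\Psi=-\frac{\ddot\ell}{4\ell}\,x^2\Psi .
\]
The right side has $L^2$ norm $C|\ell\ddot\ell|\leqslant C'(T-t)^{-1}\log^{-2}(T-t)$, which is integrable on $(0,T)$. By Duhamel's formula, $U(0,t)\Psi(\cdot,t)$ converges as $t\uparrow T$ to a unit vector $\Psi_*$.

Choose $\psi_0\in C_c^\infty$ with $c=|\int\overline{\Psi_*}\psi_0\,dx|^2>0$. Then $|\int\overline\Psi\psi\,dx|^2\to c$. Since $\ell\to0$, the mass of $\Psi$ outside $(-\epsilon,\epsilon)$ tends to zero. The Cauchy--Schwarz inequality completes the proof. \qed

\subsection{The number of resonances}\label{sub:number}

In this subsection $\theta=0$ and
\[
\Sigma=\{z:0\leqslant\re z\leqslant\omega,\ \im z\geqslant0\}.
\]
On the vertical sides of $\Sigma$, $A$ denotes the limit from inside. Since $|\kappa_n|^2\geqslant\im z$, the operator $A(z)$ is invertible when $\im z>\|\eta\|_\infty^2$.

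\begin{proof}[Proof of Theorem \ref{number}(i)]
Rescaling $x$ and $t$, we may assume $\omega=1$. Let $N=\lceil16(1+\|\eta\|_\infty^2)\rceil$. Put $z=\sin^2\xi$, so that $\kappa_0=\sin\xi$ and $\kappa_{-1}=-i\cos\xi$. Then $A$ continues analytically in $\xi$ to the domain
\begin{multline*}
\Omega_N=\{-\tfrac12<\re\xi<\tfrac\pi2+\tfrac12,\ |\im\xi|<\tfrac12\}\\
\cup\{0<\re\xi<\tfrac\pi2,\ \im\xi>0,\ |\sin^2\xi|<N\}.
\end{multline*}
The second set is mapped conformally onto the upper half of the disk $|z|<N$.

For $|n|>2N$ we have $|\kappa_n|\geqslant\sqrt N\geqslant4\|\eta\|_\infty$ in $\Omega_N$, so these coordinates can be eliminated by a Neumann series in $\ell^2$. The Schur complement $S(\xi)$ is an analytic matrix of size $4N+1$. It satisfies $\|S\|\leqslant3\sqrt N$, and it is singular exactly where $A$ is. Let $\xi_0$ be the point of the second set with $z=iN/2$. There $S^{-1}$ is a compression of $A^{-1}$, so $\|S(\xi_0)^{-1}\|\leqslant3/\sqrt N$. If $g$ is the Green function of $\Omega_N$, Jensen's inequality gives
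\[
\sum_{\det S(\xi)=0}g(\xi,\xi_0)\leqslant\log\frac{\sup|\det S|}{|\det S(\xi_0)|}\leqslant(4N+1)\log9 .
\]

For $z\in\Sigma$ with $1\leqslant\im z\leqslant N/16$, comparison with the Green function of the half disk gives $g\geqslant c\im z/N$. The points of $\Sigma$ with $\im z\leqslant1$ correspond to a compact subset of the fixed domain $\Omega_4$, which does not contain $\xi_0$. Harnack's inequality gives $g\geqslant c/N$ there as well. So each resonance in $\Sigma$ contributes at least $c/N$ to the sum, and $K\leqslant CN^2$.
\end{proof}

For part (ii) we lengthen the period, which creates new cuts. We arrange that one of them passes through a resonance. A weak subharmonic forcing then moves that resonance differently on the two sides of the cut.

A resonance $z_j$ is \emph{simple} if $\ker A(z_j)$ and $\ker A(z_j)^*$ are spanned by vectors $y$ and $v$ with $(v,A'(z_j)y)=1$. Then $d_j=1$. Replace $\eta$ by $\eta+X$, with $\|X\|_\infty$ small. A Schur complement and the implicit function theorem show that there is exactly one resonance $z_j(X)$ near $z_j$. It is simple and analytic in $X$, and its differential at $0$ is $dz_j(X)=(v,Xy)$. If $A(z_j)y'=Vy$, so that $dz_j(V)=0$, expanding to second order gives
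\begin{equation}\label{second}
z_j(\epsilon V+\epsilon^2W)=z_j+\epsilon^2\big((v,Vy')+dz_j(W)\big)+O(\epsilon^3).
\end{equation}

We call a real trigonometric polynomial $\eta$ of period $T$ \emph{good} if:
\begin{enumerate}
\item $A$ is invertible on $\partial\Sigma$;
\item the resonances $z_1,\dots,z_K$ in $\Sigma$ are simple;
\item the functionals $\re dz_1,\dots,\re dz_K$ are linearly independent on the real trigonometric polynomials of period $T$.
\end{enumerate}
By compactness, goodness and the value of $K$ are preserved under perturbations of period $T$ that are small in $L^\infty$.

Let $\eta$ be good with $K\geqslant1$. Write $z_1=\nu+is$, and let $y,v$ be its null vectors. Put $k=\sqrt{is}$. The operators $A_\pm=A[\pm k]$ are invertible by (1). By \eqref{rank1},
\begin{equation}\label{jump}
A_+^{-1}-A_-^{-1}=-2k\,w\,(h,\cdot),\qquad w=A_+^{-1}e_0,\quad h=(A_-^*)^{-1}e_0 .
\end{equation}
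We regard $g_1=\bar hy$ and $g_2=v\bar w$ as functions of $t$.

\begin{Lemma}\label{indep}
After an arbitrarily small perturbation of $\eta$ by a real trigonometric polynomial of period $T$, the functions $g_1$ and $g_2$ are linearly independent.
\end{Lemma}

\begin{proof}
If $\eta$ has degree $d$, then $|\kappa_n||y_n|\leqslant C\max_{|j|\leqslant d}|y_{n+j}|$. So the $y_n$ decay faster than any exponential, and the same holds for $v,w,h$. These four functions are therefore real analytic, and $g_1,g_2$ are not identically zero.

Suppose that $g_1=c\,g_2$, with $c\neq0$. Consider $\eta+\sigma W_N$, where $W_N=2\cos N\omega t$ and $N$ is large. Dots will denote derivatives in $\sigma$ at $\sigma=0$, with $y$ and $v$ chosen to depend smoothly on $\sigma$. Note that $\dot z_1=(v,W_Ny)$ decays faster than any power of $N$. Put
\[
\beta_\pm=(N\omega)^{-1/2}\big(e^{iN\omega t}\pm ie^{-iN\omega t}\big).
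\]
We have $\kappa_N\sim\sqrt{N\omega}$ and $\kappa_{-N}\sim-i\sqrt{N\omega}$. Let $A$ be any of $A(z_1)$, $A_+$, $A_-$, and let $f$ be a fixed smooth function. Then
\[
A(\beta_+f)=W_Nf+O(N^{-3/4}),\qquad A^*(\beta_-f)=W_Nf+O(N^{-3/4})\quad\text{in }\cH'.
\]
Indeed, the main error is $\eta\beta_\pm f$, which has size $N^{-1/2}$ and is concentrated at frequencies near $\pm N$.

Differentiating the equations for $y,w,v,h$, we obtain
\[
\dot y=\beta_+y,\qquad\dot w=\beta_+w,\qquad\dot v=\beta_-v,\qquad\dot h=\beta_-h,
\]
up to errors $O(N^{-3/4})$ in $\cH$, and up to a multiple of $y$ in $\dot y$ and of $v$ in $\dot v$. Hence, modulo $\C g_2$ and errors $O(N^{-3/4})$ in $L^2$,
\[
\dot g_1=(1+i)(N\omega)^{-1/2}W_Ng_1,\qquad\dot g_2=(1-i)(N\omega)^{-1/2}W_Ng_2 .
\]
If $g_1$ and $g_2$ remained proportional for all small $\sigma$, then $\dot g_1-c\dot g_2$ would lie in $\C g_2$. The $L^2$ distance from $W_Ng_2$ to $\C g_2$ would then be $O(N^{-1/4})$. But this distance tends to $\sqrt2\,\|g_2\|$, by the Riemann--Lebesgue lemma. So for a large fixed $N$, there are arbitrarily small $\sigma$ for which $g_1,g_2$ are independent.
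\end{proof}

\begin{Proposition}\label{split}
Let $\eta$ be good, with $K\geqslant1$ resonances, and let $\varsigma\in\{1,-1\}$. Arbitrarily close to $\eta$ in $L^\infty$ there is a good forcing, whose period is a multiple of $T$, with exactly $K+\varsigma$ resonances.
\end{Proposition}

\begin{proof}
By Lemma \ref{indep} we may assume that $g_1,g_2$ are independent, which is an open condition. By (3), small perturbations move $(\re z_1,\dots,\re z_K)$ to any nearby point. So we may also assume that, for some integer $m$ and $\omega'=\omega/m$,
\[
\nu\in\omega'\Z,\qquad\nu\neq\omega/2,\qquad\re z_i-\re z_j\notin\omega'\Z\quad(i\neq j).
\]

Now regard $\eta$ as having period $mT$, and let $\bA(z)$ be the corresponding operator \eqref{A}. It is a direct sum of $m$ blocks: for $f$ of period $T$,
\[
\bA(z)\big(e^{ij\omega't}f\big)=e^{ij\omega't}A(z+j\omega')f .
\]
Its cuts are the vertical half lines above $\omega'\Z$. The points $z_2,\dots,z_K$ are simple resonances of $\bA$, and they lie off the cuts. The point $z_1$ lies on a cut. Modulo $\omega'$ there are no other singular points, even on the cuts or on the real axis.

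Let $\bA_+$ and $\bA_-$ be the analytic continuations of $\bA$ to a disk about $z_1$, from the right and from the left of the cut. They differ only in the block with factor $e^{-i\nu t}$, where at $z=z_1$ they act as $A_+$ and $A_-$. Each has a simple resonance at $z_1$, with null vectors $y$ and $v$. All blocks except $j=0$ are invertible there.

Consider the forcing
\[
\eta_\epsilon=\eta+\epsilon V+\epsilon^2W,\qquad V=fe^{-i\nu t}+\bar fe^{i\nu t},
\]
where $f$ and $W$ are trigonometric polynomials of period $T$, and $W$ is real. Since $\nu\notin\omega\Z$, the first order shifts of all the resonances vanish. Let $z^\pm$ be the resonance near $z_1$ of the perturbed family $\bA_\pm$. Since $2\nu\notin\omega\Z$, formula \eqref{second} gives
\[
z^\pm=z_1+\epsilon^2\big(\zeta^\pm+dz_1(W)\big)+O(\epsilon^3),
\]
where
\[
\zeta^\pm=\big(v,\bar fA_\pm^{-1}(fy)\big)+\big(v,fA(z_1+\nu)^{-1}(\bar fy)\big).
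\]
By \eqref{jump},
\[
\zeta^+-\zeta^-=-2k\,\Big(\frac1T\int_0^Tfg_1\,dt\Big)\overline{\Big(\frac1T\int_0^Tfg_2\,dt\Big)} .
\]
As $g_1,g_2$ are independent, the two integrals can be prescribed arbitrarily. Choose $f$ so that $\zeta^+-\zeta^-=2\varsigma$. Then use (3) to choose $W$ so that $\re(\zeta^++dz_1(W))=\varsigma$. We obtain
\[
\re z^\pm=\nu\pm\varsigma\epsilon^2+O(\epsilon^3).
\]

The point $z^+$ is a resonance of $\eta_\epsilon$ precisely when it lies to the right of the cut, and $z^-$ precisely when it lies to the left. For small $\epsilon>0$, both are resonances if $\varsigma=1$, and neither is if $\varsigma=-1$. In both cases neither lies on the cut. The resonances $z_2,\dots,z_K$ persist, and invertibility persists everywhere else by compactness. So $\eta_\epsilon$ satisfies (1) and (2), with $K+\varsigma$ resonances.

To check (3), take real trigonometric polynomials $X_1,\dots,X_K$ of period $T$ with $\re dz_i(X_j)=\delta_{ij}$. Evaluate the real parts of the differentials of $z^+,z^-,z_2,\dots,z_K$ at $\eta_\epsilon$ in the directions $X_1,\dots,X_K,V/\epsilon$. The differentials vanish on $V$ when $\epsilon=0$, so this matrix has a limit as $\epsilon\to0$. The rows of the limit are
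\[
(1,0,\dots,0,\,2\re\zeta^\pm)\qquad\text{and}\qquad(\delta_{j1},\dots,\delta_{jK},\,*),\quad2\leqslant j\leqslant K .
\]
They are independent because $\re\zeta^+\neq\re\zeta^-$. Hence (3) holds for small $\epsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{number}(ii)]
Take $\omega=2$. For $\eta=1$ the operator $A(z)$ is diagonal, and its only singular point in $\Sigma$ is the simple resonance $z=1$. For a constant $\eta=a$ near $1$ this resonance is at $a^2$, so $\re dz_1\neq0$.

For $\eta=1+2r\cos2t$ with small $r>0$, there is accordingly exactly one resonance near $1$, and no other singular point in $\Sigma$. By Lemma \ref{fred} and Corollary \ref{cor}, it has positive imaginary part. Thus this $\eta$ is good, with $K=1$. Now apply Proposition \ref{split} $|M-1|$ times, with perturbations as small as needed.
\end{proof}

\section{Further Discussion}

We return to monochromatic forcing, with $\theta=0$. The calculations in \cite{H} indicate that $K$ is sometimes $0$ and sometimes $1$. On the other hand, Theorem 1(ii) of \cite{CCL18} states that there is exactly one array of poles for all amplitudes and frequencies. For the cuts used here and in \cite{H}, the value $0$ does occur.

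\begin{Proposition}
For every small $r>0$ there is $\omega$ near $1$ such that $K=0$ for $\eta=1+2r\cos\omega t$.
\end{Proposition}

\begin{proof}
Rescale to $\eta=a+2\rho\cos t$, where $a=\omega^{-1/2}$ and $\rho=ra$. For $(a,r)$ near $(1,0)$, singular points can only occur near $k=0$, modulo the period. Eliminating all coordinates except $n=1$, we find that they are the zeros of
\[
d(k)=\sqrt{1+k^2}-a-\rho^2m_+-\frac{\rho^2}{k-a-\rho^2m_-} .
\]
Here $m_+$ and $m_-$ are the corner entries of the inverses of the blocks $n\geqslant2$ and $n\leqslant-1$. They are analytic in $k^2$. At $k=0$, $m_+$ is real, and $m_-\to(-1+i)/2$ as $(a,r)\to(1,0)$. By Rouch\'e's theorem, $d$ has exactly two zeros near $0$.

By the implicit function theorem we can choose $a=a(r)\to1$ so that $\re d(0)=r^4/2$. As $r\to0$, we then have $\im d(0)\sim-r^4/2$, $d'(0)\sim r^2$ and $d''(0)\to1$. Therefore
\[
r^{-4}d(r^2\xi)\to\tfrac12\big((\xi+1)^2-i\big)
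\]
locally uniformly in $\xi$. So the two zeros are $k=r^2(-1\pm e^{i\pi/4}+o(1))$. Both satisfy $\re(e^{i\pi/4}k)<0$, whereas the closed cut plane corresponds to $\re(e^{i\pi/4}k)\geqslant0$.
\end{proof}

Two questions are not settled here. We have not proved that $K\leqslant1$ for all monochromatic forcings; Theorem \ref{number} shows that a proof must use the special form of $\eta$. We also do not know the best exponent in Theorem \ref{number}(i).

\end{document}
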